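\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Near}{\mathcal{N}}
\newcommand{\bag}[1]{\{\!\{#1\}\!\}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\MV}{\mathsf{MV}}
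\newcommand{\IP}{\mathsf{IP}}

\title{Weisfeiler--Leman Refinement\\ below the Immerman--Lander Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that for every fixed $k\ge2$, the stable colouring of the
  $k$-dimensional Weisfeiler--Leman algorithm can be computed by a randomized
  algorithm in time $O(n^{k+1}/2^{(\log n)^{\gamma}})$, for some $\gamma>0$
  depending on $k$. The bound $O(n^{k+1}\log n)$ given by Immerman and Lander
  in 1990 is therefore not optimal, not even up to polylogarithmic factors. Our
  algorithm reduces partition refinement on $k$-tuples to online matrix-vector
  multiplication over the integers, which we speed up by tabulating non-linear
  functions of the vector. The reduction preserves polynomial savings, so
  truly subquadratic online multiplication would give run time
  $O(n^{k+1-\varepsilon})$ in every dimension.
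\end{abstract}

\section{Introduction}

\emph{Weisfeiler--Leman refinement} classifies the $k$-tuples of vertices of a
graph by repeatedly separating tuples that extend to $(k+1)$-tuples in
different ways. It was introduced for $k=2$ as a tool for isomorphism
testing~\cite{WL}, and its $k$-dimensional form ($k$-WL) is a subroutine of
Babai's quasipolynomial isomorphism test~\cite{Babai}. The resulting
\emph{stable colouring} has many other readings. It captures equivalence in
counting logic with $k+1$ variables~\cite{CFI} and homomorphism counts from
graphs of treewidth~$k$~\cite{Dvorak}, it interleaves with the Sherali--Adams
hierarchy~\cite{AM}, and it is the usual yardstick for graph neural
networks~\cite{Morris}.

The cost of computing the stable colouring is less well understood. Immerman
and Lander~\cite{IL} obtained run time $O(n^{k+1}\log n)$ on $n$ vertices by
skipping the largest part of every split class, in the manner of
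Hopcroft~\cite{Hopcroft} and of Paige and Tarjan~\cite{PT}. This has remained
the best published bound (see~\cite[Section~1.1]{Parity}), and progress has
come from below. The problem is \textsf{P}-complete for every $k$~\cite{Grohe},
and for $k=1$ the logarithmic factor is unavoidable within a broad class of
refinement algorithms~\cite{BBG}. Recently, an unconditional time lower bound
$n^{\Omega(k)}$ was proved~\cite{OpenAI}, followed by one that comes close to
the upper bound~\cite{Parity}. These results leave open whether one really has
to spend time proportional to the number of $(k+1)$-tuples.

A single round of $k$-WL amounts, after hashing, to a $k$-wise matrix product.
Such products are now known to be computable in time $O(n^{k+1-\varepsilon})$,
through the refutation of the hyperclique
hypothesis~\cite{ALPPW,CIMY,Fischer}. This does not speed up the whole
computation, because there can be $\Omega(n^{k/2})$ rounds~\cite{GLNS}, each
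depending on the previous one. What is needed is to process each change of
colour, as it occurs, in amortized time well below~$n$.

We show that this is possible in every dimension $k\ge2$, and obtain run time
\[
  O\big(n^{k+1}/2^{(\log n)^{\gamma}}\big)\qquad(\gamma=\gamma(k)>0)
\]
on all inputs, with high probability. The saving exceeds every power of
$\log n$. It is not polynomial; we prove a polynomial saving only under the
hypothesis that one exists for online matrix-vector multiplication over the
integers.

The argument has three layers. In Section~\ref{sec:alg} we describe a
refinement algorithm that never computes the signatures of all tuples affected
by a split. It works along the axis-parallel lines of $V^k$, and in each class
on a line it asks only for the tuples that deviate from the majority. Double
counting shows that the majorities are then consistent by themselves.

In Section~\ref{sec:prod} we maintain $k$-wise matrix products under changes of
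single entries. The base case is the online matrix-vector problem~\cite{HKNS}.
Larsen and Williams~\cite{LW} save a factor $2^{\Omega(\sqrt{\log n})}$ for the
Boolean product, but we need exact counts, for which classical table
lookup~\cite{Williams} saves only logarithmic factors. We obtain a
superpolylogarithmic saving from the Frobenius map in small characteristic. We
then pass to higher arities by an online variant of the swap identity behind
the hyperclique algorithms~\cite{ALPPW,Fischer}, which we combine with the
induced matchings of Alon, Moitra and Sudakov~\cite{AMS}.

Finally, in Section~\ref{sec:eff} we use these products to locate the deviating
tuples, and we analyse the run time. All proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

We fix $k\ge2$ and a set $V=[n]=\{1,\dots,n\}$ of vertices, with $n$
sufficiently large.

\begin{notation}
  For a tuple $x$, we write $x[i\gets w]$ for the result of replacing its
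  $i$-th entry by~$w$, and $x_{-i}$ for the result of deleting that entry.
  Multisets are written $\bag{\cdots}$ and are added by adding multiplicities.
  The entrywise product of matrices is $A\odot B$. Logarithms are binary, and
  $\Ot$ hides factors polynomial in $\log n$. We work on a word RAM with words
  of $\Theta(\log n)$ bits. All integers that occur have absolute value
  $n^{O(1)}$, and constants may depend on this exponent and on~$k$.
\end{notation}

A \emph{colouring} is a map $\chi$ from $V^k$ to a set of names. We identify it
with its partition into \emph{classes} when the names do not matter.

\begin{definition}
  A colouring $\chi$ is \emph{stable} if the multiset
  \[
    \bag{(\chi(x[1\gets w]),\dots,\chi(x[k\gets w]))\mid w\in V}
  \]
  depends only on $\chi(x)$. It is \emph{symmetric} if $\chi(x)=\chi(x')$
  implies $\chi(x\circ\pi)=\chi(x'\circ\pi)$ for every permutation $\pi$ of
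  $[k]$.
\end{definition}

Our input is a symmetric colouring $\chi_0$, and the task is to compute the
coarsest stable colouring $\chi_\infty$ that refines it. We call a map on
$V^k$, or a subset of $V^k$, \emph{invariant} if it is constant on the classes
of $\chi_\infty$, respectively a union of such classes.

\begin{example}
  Given a graph, or a relational structure of arity at most $k$, let
  $\chi_0(x)$ be the atomic type of $x$. Then $\chi_0$ is symmetric, and
  $\chi_\infty$ is the output of $k$-WL, in the convention under which $k$-WL
  corresponds to counting logic with $k+1$ variables.
\end{example}

For $j\in[k]$, the \emph{$j$-line} through $x$ is the set
$\ell=\{x[j\gets z]\mid z\in V\}$, and we write $\ell(z)$ for its element
$x[j\gets z]$. A \emph{cell} of $\ell$ is a non-empty intersection of $\ell$
with a class of the colouring at hand.

\begin{lemma}\label{lem:basic}
  The colouring $\chi_\infty$ is symmetric. If $\chi_\infty(x)=\chi_\infty(x')$,
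  then the $j$-lines through $x$ and $x'$ meet every invariant set in equally
  many tuples.
\end{lemma}

\section{A Line-Based Algorithm for the Stable Colouring}\label{sec:alg}

Fix a colouring $\chi$. Every $j$-line $\ell$ carries a $V\times V$ matrix of
colour patterns,
\[
  \tau_\ell(z,w)=\big(\chi(\ell(z)[i\gets w])\big)_{i\ne j}.
\]
Its rows and its columns both correspond to the tuples on $\ell$, and we read
it in both directions.

\begin{definition}
  For $D\subseteq V^k$, the \emph{row signature} and the \emph{column
  signature} in direction $j$ are given, for every $j$-line $\ell$, by
  \begin{align*}
    \row^D_j(\ell(z))&=\bag{\tau_\ell(z,w)\mid w\in V,\ \ell(w)\in D},\\
    \col_j(\ell(w))&=\bag{(\chi(\ell(z)),\tau_\ell(z,w))\mid z\in V}.
  \end{align*}
\end{definition}

Splitting by $D$ in the usual way means refining by the row signatures, and up
to $n\cdot|D|$ of these are non-empty in each direction. In contrast, $D$ has
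only $|D|$ column signatures per direction. The two are related by double
counting. For a class $K$, let $\col_j(y)|_K$ be the multiset of patterns that
are paired with the name of $K$ in $\col_j(y)$. Then
\begin{equation}\label{eq:double}
  \sum_{x\in K\cap\ell}\row^D_j(x)=\sum_{y\in D\cap\ell}\col_j(y)|_K .
\end{equation}
So column signatures control the average of the row signatures over each cell,
and it remains to detect differences inside cells.

\begin{definition}
  A tuple $x$ is \emph{exceptional} (for $D$, in direction $j$) if at most half
  of the tuples in its cell, on the $j$-line through $x$, have the row
  signature $\row^D_j(x)$. We put $\key^D_j(x)=\row^D_j(x)$ if $x$ is
  exceptional, and $\key^D_j(x)=\bot$ otherwise.
\end{definition}

The non-exceptional tuples of a cell all have the same row signature, and lines
that miss $D$ contain no exceptional tuples. Exempting a majority from
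processing is a device also used by Valmari and Franceschinis~\cite{VF}.

The algorithm maintains a colouring $\chi$, a \emph{worklist} of classes of
$\chi$, and for each $j$ a partition $\Lambda_j$ of the set of $j$-lines. To
\emph{refine} a partition by a map means to split every class by the values of
the map. One largest part of each class keeps the old name, and the other parts
are \emph{renamed} with fresh names. In the case of $\chi$, the renamed parts
are added to the worklist, and the remaining part is on the worklist iff the
old class was.

\begin{algorithm}\label{alg:main}
  Initially $\chi=\chi_0$, all classes are on the worklist, and each
  $\Lambda_j$ has a single class. While the worklist is non-empty, iterate the
  following steps.
  \begin{enumerate}
  \item Select a class $C$ on the worklist, group it by
    $(\col_1,\dots,\col_k)$, and let $D$ be a largest group.
  \item For each $j$, compute the exceptional tuples for $D$ and their keys.
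    Up to here, $\chi$ is unchanged.
  \item Split $C$ into its groups, with $D$ keeping the name, and remove $D$
    from the worklist.
  \item For each $j$, refine $\chi$ by the map $\key^D_j$ computed in Step~2.
  \item For each $j$, refine $\Lambda_j$ by $\ell\mapsto|D\cap\ell|$. Then
    refine $\chi$ by the map that sends $x$ to the $\Lambda_j$-class of its
    $j$-line.
  \end{enumerate}
  Upon termination, return $\chi$.
\end{algorithm}

Ties are broken, and fresh names are assigned, by fixed rules based on the
lexicographic order of tuples. We first note that the algorithm makes no
unjustified splits, and that it handles few tuples.

\begin{lemma}\label{lem:sound}
  At all times, every class of $\chi$ is invariant.
\end{lemma}

\begin{lemma}\label{lem:count}
  Summed over all iterations, each of the following is $O(n^k\log n)$: the size
  of~$C$, the number of exceptional tuples, the number of renamed tuples, and
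  the number of tuples on renamed lines. In particular,
  Algorithm~\ref{alg:main} terminates.
\end{lemma}

Step~4 does not compare the majorities on different lines. The next lemma says
that all such comparisons are eventually made implicitly.

\begin{lemma}\label{lem:rows}
  For every iteration and every $j$, the map $\row^D_j$, formed with the
  colouring at the start of that iteration, is constant on the classes of the
  returned colouring.
\end{lemma}

\begin{theorem}[Correctness]\label{thm:correct}
  Algorithm~\ref{alg:main} returns $\chi_\infty$.
\end{theorem}

\section{Incremental Matrix Products}\label{sec:prod}

Once colours are replaced by random numbers, signatures become entries of
$k$-wise matrix products. We now show how to maintain such products. This
section does not refer to colourings, and its data structures are
deterministic.

\begin{definition}
  We consider two families of problems, each with a size parameter~$b$.
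  \begin{enumerate}
  \item An instance of $\IP_m$ ($m\ge2$) holds vectors $A_i(y)\in\Z^b$ for
    $i\in[m]$ and $y\in[n]^{m-1}$. An \emph{update} changes one entry of one
    vector. A \emph{query} $u\in[n]^m$ asks for
    $\sum_{w\in[b]}\prod_{i\in[m]}A_i(u_{-i})_w$.
  \item An instance of $\MV_m$ ($m\ge1$) holds matrices
    $A_i(y)\in\Z^{b\times b}$ for $i\in[m]$ and $y\in[n]^{m-1}$. An
    \emph{update} replaces one matrix. A \emph{query} $(u,v)\in[n]^m\times\Z^b$
    asks for $\big(A_1(u_{-1})\odot\dots\odot A_m(u_{-m})\big)v$.
  \end{enumerate}
\end{definition}

For $b=n$, the answers to the queries of $\IP_m$ are the entries of the
$m$-wise matrix product. An instance of $\MV_1$ holds a single matrix, so this
is online matrix-vector multiplication. All instances start out as zero. We
store only the parts that have been touched, in balanced search trees, so
untouched instances cost nothing.

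We measure a data structure by how large $b$ must be in order to save a given
factor~$s$.

\begin{assumption}
  Let $\G$ be a set of monotone integer functions $g$ with $g(s)\ge s$. We
  assume that $\G$ contains all powers $s^c$, and that products and composites
  of members of $\G$ are bounded by members of $\G$. The main examples are the
  \emph{polynomial} functions $s^{O(1)}$ and the \emph{quasipolynomial}
  functions $2^{(\log s)^{O(1)}}$.
\end{assumption}

\begin{definition}\label{def:fast}
  One of the above problems is \emph{$\G$-fast} if there is $g\in\G$ such that,
  for all integers $s\ge\log n$ and $b$ with $g(s)\le b\le n$, it can be
  implemented within the following amortized bounds:
  \[
    \begin{array}{c|cc}
      &\text{update}&\text{query}\\\hline
      \IP_m&\Ot(n/s)&\Ot(b/s)\\
      \MV_m&\Ot(nb^2/s)&\Ot(b^2/s)
    \end{array}
  \]
  We allow set-up time $\Ot(n)$, shared by all instances with the same
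  parameters.
\end{definition}

\paragraph{A single matrix.}
We follow the pattern of evaluation and interpolation. In characteristic~$p$,
raising a polynomial over $\F_p$ to a power $q$ of $p$ is a linear operation.
It is also a product of $q$ factors, and we are free to alter these factors
individually. The next lemma exploits this in order to discard most evaluation
points.

\begin{lemma}\label{lem:frob}
  Let $t$ be a positive multiple of $12$, let $N=t^2/3$, let $q\ge t$ be a
  power of a prime~$p$, and let $\F$ be the field with $pq$ elements. Put
  $I=\{0,\dots,q-1\}^N$ and $J=\{0,1\}^N$, and associate with $v\in\F_p^J$ the
  multilinear polynomial $\hat v(z)=\sum_{j\in J}v_jz^j$. There is a set
  $Z\subseteq\F^N$ with
  \[
    |Z|\le 2\cdot2^{-t/12}\cdot|I|\cdot|J|
  \]
  such that for every $M\in\F_p^{I\times J}$ there are maps
  $G_z\colon\F^{N+1}\to\F$, for $z\in Z$, satisfying
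  \begin{equation}\label{eq:frob}
    (Mv)_i=\sum_{z\in Z}z^i\cdot
      G_z\big(\hat v(z),\partial_1\hat v(z),\dots,\partial_N\hat v(z)\big)
  \end{equation}
  for all $v\in\F_p^J$ and $i\in I$. The set $Z$ and tables of all $G_z$ can be
  computed in time $|\F|^{O(N)}$.
\end{lemma}

Each $G_z$ has only $N+1$ arguments, although $v$ has $2^N$ entries. We can
therefore tabulate these maps for all small primes and recombine the results by
Chinese remaindering, as Kedlaya and Umans~\cite{KU} do for polynomial
evaluation.

\begin{proposition}\label{prop:base}
  $\MV_1$ is $\G$-fast for the quasipolynomial functions, with
  $g(s)=2^{O(\log^3s)}$.
\end{proposition}

\paragraph{Higher arities.}
We climb through the two families in alternation. One of the two steps is a
matter of buffering changes.

\begin{lemma}\label{lem:buffer}
  Let $m\ge2$. If $\MV_{m-1}$ is $\G$-fast, then so is $\IP_m$.
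\end{lemma}

In the other step we must multiply $A\odot B$ by a vector, although the pair
$(A,B)$ may occur in just one query, so that it does not pay to preprocess
$A\odot B$. We partition most positions of the matrix into groups $H$, and
replace
\[
  \sum_{(z,w)\in H}e_zB_{zw}A_{zw}v_w
  \qquad\text{by}\qquad
  \Big(\sum_{(z',w')\in H}e_{z'}B_{z'w'}\Big)
  \Big(\sum_{(z,w)\in H}A_{zw}v_w\Big),
\]
where the $e_z$ are the unit vectors. On the right, $A$ and $B$ are handled
separately. The price is an error term at position $(z',w)$ for any two
distinct members of $H$. As in~\cite{ALPPW,Fischer}, swapping digits between
the two indices confines these errors to few positions. We use the following
construction, which is due to Alon, Moitra and Sudakov~\cite{AMS}.

\begin{lemma}\label{lem:ams}
  Let $L\ge1$, $r\ge2$ and $X=[r]^{5L}$. In time $|X|^{O(1)}$, one can compute
  a set $\Near\subseteq X^2$ with $|\Near|\le(32/r)^L|X|^2$ and a partition of
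  $X^2\setminus\Near$ into groups of size $2^L$, such that $(z',w)\in\Near$
  whenever $(z,w)$ and $(z',w')$ are distinct members of one group.
\end{lemma}

\begin{lemma}\label{lem:swap}
  Let $m\ge2$. If $\MV_1$, $\MV_{m-1}$ and $\IP_m$ are $\G$-fast, then so is
  $\MV_m$.
\end{lemma}

Induction on $m$, using Lemmas~\ref{lem:buffer} and~\ref{lem:swap}, now gives

\begin{theorem}\label{thm:dyn}
  If $\MV_1$ is $\G$-fast, then $\IP_m$ and $\MV_m$ are $\G$-fast for every
  $m\ge2$.
\end{theorem}

\section{Efficient Calculation of Exceptional Tuples}\label{sec:eff}

It remains to implement Steps~1 and~2 of Algorithm~\ref{alg:main}. By
Lemma~\ref{lem:count}, we save a factor $s$ if we spend time $\Ot(n/s)$ per
selected, exceptional or renamed tuple.

\begin{assumption}\label{ass:par}
  $\IP_k$ is $\G$-fast, witnessed by $g$. We fix an integer $s\ge\log n$, put
  $\beta=g(s)$ and $S=\beta s^3$, and assume that $g(S)\le n$.
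\end{assumption}

We choose independent uniform numbers $r_i(K)$, for $i\in[k]$ and every name
$K$, and $\sigma(z)$, for $z\in V$, from $[n^c]$, where $c$ is a large
constant. For a $j$-line $\ell$ we put
\[
  M_\ell(z,w)=\prod_{i\ne j}r_i\big(\chi(\ell(z)[i\gets w])\big),
  \qquad
  f_\ell(z)=\sum_{w:\,\ell(w)\in D}M_\ell(z,w).
\]
Then $f_\ell(z)$ is the \emph{fingerprint} of $\row^D_j(\ell(z))$. It can be
computed \emph{directly} in time $O(|D\cap\ell|)$. Given weights
$\omega\colon V^k\to\Z$, we call
\begin{equation}\label{eq:colsum}
  \sum_{z}\omega(\ell(z))\cdot M_\ell(z,w)
\end{equation}
a \emph{column sum}. It is a query of $\IP_k$ at $u=\ell(w)$ with summation
variable $z$, because $\ell(z)$ is determined by $(u_{-j},z)$ and
$\ell(z)[i\gets w]$ is determined by $(u_{-i},z)$. Similarly, $f_\ell(z)$ is a
query at $u=\ell(z)$ with summation variable $w$, whose $j$-th factor is the
indicator function of~$D$.

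We partition $V$ in two ways: into at most $s^2$ \emph{segments} of at most
$\lceil n/s^2\rceil$ vertices, and into $\lceil n/\beta\rceil$ \emph{blocks} of
at most $\beta$ vertices. The order of $V$ orders every cell cyclically, and on
a given line we write $z^+$ and $z^-$ for the successor and the predecessor of
$z$ in its cell. For each direction $j$, the algorithm maintains the following
data.
\begin{enumerate}
\item[(a)] The cells, as balanced search trees that support rank queries.
\item[(b)] An instance for column sums with $\omega(x)=r_j(\chi(x))$. These
  sums are the fingerprints of the column signatures.
\item[(c)] For every segment $T$, an instance for column sums with
  \[
    \omega_T(\ell(z))=\sigma(z)\cdot1_T(z)-\sigma(z^-)\cdot1_T(z^-).
  \]
\item[(d)] For every block $B$, an instance for column sums with
  $\omega(\ell(z))=\sigma(z)$, in which $z$ ranges only over $B$.
\item[(e)] An instance for the values $f_\ell(z)$. The set $D$ is entered
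  before Step~2 and erased after it.
\end{enumerate}
The instances in (d) have size $\beta$ and save a factor $s$. All others have
size $n$ and save a factor~$S$.

\begin{algorithm}\label{alg:line}
  Given a line $\ell$ with $d=|D\cap\ell|\ge1$, we find its exceptional tuples
  and their fingerprints as follows, writing $f$ for $f_\ell$.
  \begin{enumerate}
  \item \emph{Case $d<s$.} For every segment $T$, add up $d$ column sums
    from~(c) to obtain
    \begin{equation}\label{eq:seg}
      \sum_{z\in V}\omega_T(\ell(z))f(z)
      =\sum_{z\in T}\sigma(z)\big(f(z)-f(z^+)\big).
    \end{equation}
    If this is non-zero, compute $f(z)$ and $f(z^+)$ directly for all $z\in T$.
    This reveals the \emph{breaks}, i.e.\ the $z$ with $f(z)\ne f(z^+)$. The
    breaks cut the cells into runs on which $f$ is constant. Read off the
    exceptional tuples from the lengths and values of the runs.

  \item \emph{Case $s\le d<n/(\beta s^2)$.} Guess a value for every cell. For a
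    cell with at least $s$ elements, take the most frequent value of $f$ on
    $\Theta(\log n)$ random elements. For a smaller cell $K$, take
    \begin{equation}\label{eq:guess}
      \Big\lfloor\frac{d}{|K|}\sum_{z:\,\ell(z)\in K}M_\ell(z,w_0)\Big\rfloor,
    \end{equation}
    where $\ell(w_0)$ is a fixed element of $D\cap\ell$. Let $\varphi(z)$ be
    the guess for the cell of $\ell(z)$. For every block $B$, use $d$ column
    sums from~(d) to obtain
    \begin{equation}\label{eq:block}
      \sum_{z\in B}\sigma(z)\big(f(z)-\varphi(z)\big).
    \end{equation}
    If this is non-zero, compute $f$ directly on $B$, and otherwise take
    $f=\varphi$ on $B$. Then group every cell by $f$.

  \item \emph{Otherwise,} query (e) for all $n$ values of $f$, and group every
    cell by $f$.
  \end{enumerate}
\end{algorithm}

By~\eqref{eq:double} and the choice of $D$, the guess~\eqref{eq:guess} is the
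rounded average of $f$ over $K$, even though it inspects only one of the $d$
columns.

\begin{lemma}\label{lem:line}
  With probability at least $1-1/n$, the following holds throughout the run.
  Signatures that are compared are equal iff their fingerprints are, and every
  call of Algorithm~\ref{alg:line} is correct and takes amortized time
  $\Ot((d+e)\cdot n/s)$, where $e$ is the number of exceptional tuples on the
  line.
\end{lemma}

Combining this with Lemma~\ref{lem:count} and Theorems~\ref{thm:correct}
and~\ref{thm:dyn}, we arrive at

\begin{theorem}\label{thm:main}
  Let $k\ge2$, and suppose that $\MV_1$ is $\G$-fast. Then there is $g'\in\G$
  such that for every integer $s\ge\log n$ with $g'(s)\le n$, the colouring
  $\chi_\infty$ can be computed in time $\Ot(n^{k+1}/s)$, with error
  probability at most $1/n$.
\end{theorem}

Proposition~\ref{prop:base} supplies the hypothesis for the quasipolynomial
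functions, which gives our main result.

\begin{corollary}\label{cor:main}
  For every $k\ge2$ there is $\gamma>0$ such that the stable $k$-WL colouring
  of a graph on $n$ vertices, or of a structure of arity at most $k$ on $n$
  elements, can be computed in time $O(n^{k+1}/2^{(\log n)^\gamma})$, with
  error probability at most $1/n$.
\end{corollary}

For the polynomial functions, we obtain a conditional statement.

\begin{corollary}\label{cor:poly}
  Suppose that for some $\delta>0$, every $b\times b$ matrix with entries in
  $\{0,1\}$ can be preprocessed in deterministic polynomial time so that its
  integer product with any vector in $\{0,1\}^b$ takes deterministic time
  $O(b^{2-\delta})$. Then for every $k\ge2$ there is $\varepsilon>0$ such that
  the time bound in Corollary~\ref{cor:main} improves to
  $O(n^{k+1-\varepsilon})$.
\end{corollary}

\begin{remark}
  The improvement is asymptotic. If $g(s)=2^{O(\log^cs)}$, then
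  Lemma~\ref{lem:buffer} preserves the exponent $c$, while Lemma~\ref{lem:swap}
  and Assumption~\ref{ass:par} each square it. Our proof therefore allows any
  $\gamma<3^{-2^{k-1}}$. We bound the space only by the run time.
\end{remark}

\section{Conclusions and Future Work}

We have shown that the Immerman--Lander bound can be beaten by more than any
polylogarithmic factor in every dimension $k\ge2$. The proof reduces $k$-WL to
dynamic $k$-wise matrix products, and these to the online multiplication of a
single integer matrix by vectors. By Corollary~\ref{cor:poly}, a lower bound
$n^{k+1-o(1)}$ for randomized algorithms, in any one dimension $k\ge 2$, would
rule out truly subquadratic online multiplication over the integers.

Whether $k$-WL admits a polynomial saving unconditionally is not settled here.
It would also be of interest to remove the randomness, which enters only in
Section~\ref{sec:eff}, and to achieve a comparable saving in space $\Ot(n^k)$.

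\appendix
\section{Omitted Details and Proofs}

\subsection*{Details for Section~\ref{sec:prelim}}

\paragraph{Proof of Lemma~\ref{lem:basic}.}
For a permutation $\pi$, the colouring $x\mapsto\chi_\infty(x\circ\pi^{-1})$ is
stable, and it refines $\chi_0$ because $\chi_0$ is symmetric. Hence it refines
$\chi_\infty$. Applied to $x\circ\pi$ and $x'\circ\pi$, this is the first
claim. For the second claim, project the multiset in the definition of
stability to its $j$-th component.\qed

\subsection*{Details for Section~\ref{sec:alg}}

\paragraph{Proof of Lemma~\ref{lem:sound}.}
The claim holds for $\chi_0$. Suppose that it holds at the start of an
iteration. We show that all maps by which $\chi$ is refined are invariant.

Let $y=\ell(w)$ lie on the $j$-line $\ell$. Then $\ell(z)=y[j\gets z]$, and for
$i\ne j$ the tuple $\ell(z)[i\gets w]$ arises from $y[i\gets z]$ by exchanging
positions $i$ and $j$. Since $\chi_\infty$ is symmetric and refines $\chi$, the
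pair $(\chi(\ell(z)),\tau_\ell(z,w))$ is a function of
$(\chi_\infty(y[i\gets z]))_{i\in[k]}$. By stability, $\col_j$ is invariant,
and hence so is $D$.

Stability then shows directly that $\row^D_j$ is invariant. By
Lemma~\ref{lem:basic}, the size of the cell of~$x$, and the number of tuples in
it that share the row signature of $x$, are invariant functions of $x$. So
$\key^D_j$ is invariant.

Finally, the $\Lambda_j$-class of a line $\ell$ is determined by the numbers
$|D'\cap\ell|$, where $D'$ ranges over the sets $D$ chosen so far. By
Lemma~\ref{lem:basic}, the map used in Step~5 is invariant.\qed

\paragraph{Proof of Lemma~\ref{lem:count}.}
Renaming a tuple or a line at least halves the size of its class, so it happens
$O(\log n)$ times to each. There are $n^k$ tuples, and $kn^{k-1}$ lines of $n$
tuples each. If $x$ is exceptional in direction $j$, then Step~4 at least
halves its cell in that direction, so this also happens $O(\log n)$ times.

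Between two consecutive iterations in which a tuple belongs to $C$, it is
renamed. Indeed, either it lies outside $D$ and is renamed in Step~3, or it
leaves the worklist in Step~3 and can return only by being renamed.\qed

\medskip
For the next two proofs, let $D_t$ be the set chosen in iteration $t$. Let
$\U_t$ be the space of maps $V^k\to\mathbb Q$ that are constant on the classes
at the start of iteration $t$, and let $\U$ be the corresponding space for the
returned colouring, whose classes we call \emph{final}. Note that
$1_{D_t}\in\U$ for all $t$.

\begin{lemma}\label{lem:span}
  For every $t$ we have $\U=\U_t+\operatorname{span}\{1_{D_{t'}}\mid t'>t\}$.
  Moreover, the maps $1_{D_t}$ span $\U$.
\end{lemma}

\begin{proof}
  When a class on the worklist is split, all its parts are on the worklist, and
  tuples leave the worklist only as members of some $D_{t'}$. So a class on the
  worklist is a disjoint union of sets $D_{t'}$ that are removed later. This
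  applies to the classes of $\chi_0$. It also applies to every part renamed in
  iteration $t$ or later, and then only indices $t'>t$ occur, since $D_t$ keeps
  its name in Step~3.

  In any split, the indicator of the part that keeps its name is the indicator
  of the old class minus those of the renamed parts. So $\U$ is spanned by
  $\U_t$ and the indicators of the parts renamed from iteration $t$ on. This
  gives the first claim. The second follows with $t=1$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:rows}.}
Let $x,x'$ lie in one final class, and let $\ell,\ell'$ be their $j$-lines. By
Step~5, $|D_t\cap\ell|=|D_t\cap\ell'|$ for all $t$. By Lemma~\ref{lem:span},
\begin{equation}\label{eq:regular}
  |Y\cap\ell|=|Y\cap\ell'|\qquad\text{for every union $Y$ of final classes.}
\end{equation}
Fix an iteration, and let $K$ be the class that contains $x$ and $x'$ at its
start. By Step~4, $\key^D_j(x)=\key^D_j(x')$. If this key is not $\bot$, we are
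done, so assume that it is.

The map $\col_j$ is constant on $D$, and $|D\cap\ell|=|D\cap\ell'|$.
By~\eqref{eq:double}, the row signatures therefore have the same sum over
$K\cap\ell$ as over $K\cap\ell'$. For every value $\kappa$, the set
$\{y\in K\mid\key^D_j(y)=\kappa\}$ is a union of final classes.
By~\eqref{eq:regular}, the exceptional tuples contribute equally to the two
sums, and the two cells contain the same number $\nu\ge1$ of non-exceptional
tuples. Subtracting the exceptional contributions leaves
$\nu\cdot\row^D_j(x)=\nu\cdot\row^D_j(x')$.\qed

\paragraph{Proof of Theorem~\ref{thm:correct}.}
The returned colouring refines $\chi_0$, and by Lemma~\ref{lem:sound} it is
refined by $\chi_\infty$. So it suffices to prove that it is stable. Define a
multilinear operator by
\[
  \Phi(h_1,\dots,h_k)(x)=\sum_{w\in V}\prod_{i\in[k]}h_i(x[i\gets w]).
\]
Stability means that $\Phi$ maps $\U^k$ into $\U$. By Lemma~\ref{lem:span}, it
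is enough to show that $\Phi(h_1,\dots,h_k)\in\U$ whenever all $h_i$ lie in
$\U$ and some $h_j$ equals $1_{D_t}$. We use downward induction on $t$.

For $i\ne j$, write $h_i=h_i'+h_i''$, where $h_i'\in\U_t$ and $h_i''$ is a
linear combination of maps $1_{D_{t'}}$ with $t'>t$. Expand $\Phi$ accordingly.
Every term that contains some $h_i''$ lies in $\U$ by the inductive hypothesis.
In the one remaining term, all arguments other than $1_{D_t}$ lie in $\U_t$.
Its value at $x$ is thus a function of $\row^{D_t}_j(x)$, so it lies in $\U$ by
Lemma~\ref{lem:rows}.\qed

\subsection*{Details for Section~\ref{sec:prod}}

\paragraph{Proof of Lemma~\ref{lem:frob}.}
Put $h=\lfloor q/t\rfloor$, and choose $\Omega_0\subseteq\Omega\subseteq\F$
with $|\Omega|=2q$ and $|\Omega_0|=2q-h$. Since $q$ is a power of $p$ and
$v_j\in\F_p$, we have
\[
  z^i\,\hat v(z)^q=\sum_{j\in J}v_j\,z^{i+qj}\qquad(i\in I).
\]
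The monomials $z^{i+qj}$ are pairwise distinct and have degree less than $2q$
in each variable. They are therefore linearly independent as functions on
$\Omega^N$. Hence there are $\mu_P\in\F$, for $P\in\Omega^N$, with
$\sum_P\mu_PP^{i+qj}=M_{ij}$ for all $i$ and $j$. It follows that
\begin{equation}\label{eq:full}
  (Mv)_i=\sum_{P\in\Omega^N}\mu_P\,P^i\,\hat v(P)^q .
\end{equation}

For $P\in\Omega^N$, let $B(P)=\{l\in[N]\mid P_l\notin\Omega_0\}$. Suppose that
$B=B(P)$ has at most $t$ elements, so that $h|B|\le q$. Consider the polynomial
\[
  F_P(z)=\hat v(z)^{\,q-h|B|}\cdot\prod_{l\in B}\hat v(z[l\gets P_l])^{h}.
\]
Clearly $F_P(P)=\hat v(P)^q$. It is a product of $q$ multilinear factors, and
for each $l\in B$, at least $h$ of them do not contain $z_l$. So $z^iF_P(z)$
has degree at most $(q-1)+(q-h)<|\Omega_0|$ in each variable $z_l$ with
$l\in B$. Fix $z_l=P_l\in\Omega_0$ for $l\notin B$, and apply Lagrange
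interpolation over $\Omega_0$ in the other variables. This gives
\begin{equation}\label{eq:interp}
  P^i\,\hat v(P)^q=\sum_{z\in\Omega_0^N}L_P(z)\,z^i\,F_P(z),
\end{equation}
with coefficients $L_P(z)\in\F$ that depend neither on $i$ nor on $v$.

Since $\hat v$ is multilinear,
$\hat v(z[l\gets P_l])=\hat v(z)+(P_l-z_l)\,\partial_l\hat v(z)$. We put
\[
  Z=\Omega_0^N\cup\{P\in\Omega^N\mid |B(P)|>t\}.
\]
For $P$ in the second set, let $G_P(y_0,\dots,y_N)=\mu_P\,y_0^q$. For
$z\in\Omega_0^N$, let
\[
  G_z(y_0,\dots,y_N)=\sum_{P:\,|B(P)|\le t}\mu_P\,L_P(z)\,
    y_0^{\,q-h|B(P)|}\prod_{l\in B(P)}\big(y_0+(P_l-z_l)y_l\big)^h .
\]
Substituting~\eqref{eq:interp} into~\eqref{eq:full} yields~\eqref{eq:frob}. All
these objects can be computed by linear algebra and enumeration in time
$|\F|^{O(N)}$.

It remains to bound $|Z|$. We have $|\Omega|^N=|I|\cdot|J|$, and
$\theta=h/(2q)$ satisfies $1/(4t)\le\theta\le1/(2t)$. The set $\Omega_0^N$
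makes up a fraction $(1-\theta)^N\le e^{-N/(4t)}=e^{-t/12}$ of $\Omega^N$. The
points with $|B(P)|>t$ make up a fraction of at most
\[
  \binom Nt\theta^t\le\Big(\frac{eN\theta}{t}\Big)^t
  \le\Big(\frac e6\Big)^t\le2^{-t}.
\]
Both fractions are at most $2^{-t/12}$.\qed

\paragraph{Proof of Proposition~\ref{prop:base}.}
The entries of the product have absolute value $n^{O(1)}$. It thus suffices to
compute them modulo all primes $p$ up to some bound $O(\log n)$. Fix such a
prime. Let $t=12\lceil\log s\rceil$, and let $q$ be the least power of $p$ with
$q\ge t$. As $s\ge\log n$, the field in Lemma~\ref{lem:frob} has
$pq\le p^2t=s^{O(1)}$ elements. Hence $Q=|\F|^{N+1}$ is $2^{O(\log^3s)}$. We
choose $g(s)=2^{O(\log^3s)}$ so that it exceeds $s\cdot Q^{c}$ for every one of
these primes, where $c$ is a sufficiently large constant.

Cut the matrix into tiles of shape $|I|\times|J|$, padding with zeros. An
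update computes the tables $G_z$ for all tiles. This takes time
$b^2Q^{O(1)}\le nb^2/s$.

A query has three phases. First, for each group of $|J|$ columns and each
$z\in Z$, we compute the $N+1$ arguments in~\eqref{eq:frob} from the
corresponding part of the vector, and pack them into an index below $Q$.
Second, for each group of $|I|$ rows and each $z\in Z$, we look up $G_z$ in
every tile of these rows and add up the results. Third, for each group of rows,
we multiply these sums by $z^i$ and sum over $z$, for all $i\in I$. This is
correct by~\eqref{eq:frob}, because $Z$ is the same for all tiles.

The first and third phases take time $b\,Q^{O(1)}\le b^2/s$. The second phase
makes
\[
  O\big(|Z|\cdot b^2/(|I|\cdot|J|)\big)=O(b^2/s)
\]
lookups.\qed

\paragraph{Proof of Lemma~\ref{lem:buffer}.}
Let $g$ witness that $\MV_{m-1}$ is $\G$-fast, and let $g(s^4)\le b\le n$.

\emph{Replacing vectors.} We first maintain the table of the answers to all
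$n^m$ queries under replacement of whole vectors, in amortized time
$\Ot(nb/s^2)$ per replacement.

Cut $[n]$ into $\lceil n/b\rceil$ intervals of length at most $b$. For each
$i\in[m]$ and each interval $R$, we keep an instance of $\MV_{m-1}$ of size $b$
that saves a factor $s^4$. Its queries are indexed by $u_{-i}\in[n]^{m-1}$, and
its factors by $j\ne i$. The matrix of factor $j$ has the rows $A_j(u_{-j})$,
for $u_i\in R$, padded with zeros. As required, it depends only on the
coordinates of $u$ other than $i$ and $j$.

We allow each stored matrix to be out of date in fewer than $b/s^2$ rows, which
we record in a list. When the list reaches length $b/s^2$, we replace the
matrix at cost $\Ot(nb^2/s^4)$. Every vector is a row of $m-1$ matrices, so
this costs $\Ot(nb/s^2)$ per replaced vector.

Suppose now that $A_i(y)$ increases by $v\in\Z^b$. The affected answers are
those with $u_{-i}=y$, and they increase by
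$\sum_wv_w\prod_{j\ne i}A_j(u_{-j})_w$. For each interval $R$, one query
$(y,v)$ returns these numbers for all $u_i\in R$, except in the fewer than
$mb/s^2$ rows that are out of date in some factor. We compute those directly,
in time $\Ot(b)$ each. The total over all intervals is
$\Ot((n/b)\cdot b^2/s^2)=\Ot(nb/s^2)$.

\emph{Changing entries.} We allow each vector in the above structure to be out
of date in fewer than $b/s$ entries, and replace it when this number is
reached. The amortized cost per changed entry is
$\Ot((nb/s^2)/(b/s))=\Ot(n/s)$. A query reads the table and corrects the fewer
than $mb/s$ summands that involve an outdated entry.\qed

\paragraph{Proof of Lemma~\ref{lem:ams}.}
There is a linear code $\Gamma\subseteq\F_2^{5L}$ of dimension $L$ whose
non-zero words have weight at least $L$. Indeed, a Hamming ball of radius $L$
in $\F_2^{5L}$ has at most $2^{5L\cdot H_2(1/5)}<2^{4L}$ elements, where $H_2$
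is the binary entropy. So as long as the dimension is below $L$, some word is
at distance more than $L$ from the code and can be added as a generator.

Let $\Near$ consist of the pairs $(z,w)$ that agree in at least $L$ positions.
A union bound over the sets of $L$ positions gives
$|\Near|\le2^{5L}r^{-L}|X|^2$.

A word $\alpha\in\Gamma$ acts on $X^2$ by exchanging $z_l$ and $w_l$ at all
positions $l$ in its support. This preserves the set of positions in which $z$
and $w$ agree, so $\Gamma$ acts on $X^2\setminus\Near$. The action there is
free, because the support of a non-zero word contains a position in which $z$
and $w$ differ. We take the orbits as groups. If $(z',w')=\alpha\cdot(z,w)$
with $\alpha\ne0$, then $z'$ agrees with $w$ on the support of $\alpha$, so
$(z',w)\in\Near$.\qed

\paragraph{Proof of Lemma~\ref{lem:swap}.}
Let $g\in\G$ be a common witness for the three hypotheses. Let $c=2^L$ be the
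least power of two with $c\ge g(s)$, and let $a=c^\nu$ be the least power of
$c$ with $a\ge g(cs)$. Apply Lemma~\ref{lem:ams} with $r=32\cdot2^\nu$. Then
$|\Near|\le|X|^2/a$ and $|X|=(c^5a)^5$.

Put $b_0=c\,|X|$. Every fixed power of $b_0$ is bounded by a member of $\G$, so
we may assume that $b\ge b_0$ and that the set-up fits into time $O(n)$. By
cutting the matrices into tiles, it suffices to treat $b=b_0$. We index rows
and columns by $X\times[c]$.

For a query $(u,v)$, write $A=A_1(u_{-1})$ and
$B=A_2(u_{-2})\odot\dots\odot A_m(u_{-m})$. For groups $H$ and
$\rho,\kappa\in[c]$, define
\begin{align}
  U(H,\rho,\kappa)&=\sum_{(z,w)\in H}A_{(z,\rho),(w,\kappa)}\;v_{(w,\kappa)},
    \label{eq:U}\\
  Y_{(z',\rho)}&=\sum_{H}\ \sum_{w':\,(z',w')\in H}\ \sum_{\kappa\in[c]}
    B_{(z',\rho),(w',\kappa)}\;U(H,\rho,\kappa).\label{eq:Y}
\end{align}
We compute $U$, then $Y$, and then the difference between $Y$ and the answer.

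\emph{Computing $U$.} For fixed $H$ and $\kappa$, equation~\eqref{eq:U} is the
product of a vector with a $c\times c$ matrix of entries of $A$, whose rows are
indexed by $\rho$ and whose columns are indexed by $H$. We keep an instance of
$\MV_1$ for every triple $(u_{-1},H,\kappa)$.

\emph{Computing $Y$.} For fixed $H$ and $\rho$, the innermost sums
in~\eqref{eq:Y} form the product of the vector $U(H,\rho,\cdot)$ with a
$c\times c$ matrix of entries of $B$, whose rows are indexed by $H$ and whose
columns are indexed by $\kappa$. For fixed $u_1$, this matrix is an entrywise
product of $m-1$ factors, and the factor taken from $A_i$ does not depend
on~$u_i$. So we keep an instance of $\MV_{m-1}$ for every triple
$(u_1,H,\rho)$.

All these instances have size $c$ and save a factor $s$. There are at most
$|X|^2/c$ groups, so a query or an update involves $O(|X|^2)=O(b^2/c^2)$
instances. The cost is $\Ot(b^2/s)$ per query and $\Ot(nb^2/s)$ per update.

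\emph{Correcting the error.} Substitute~\eqref{eq:U} into~\eqref{eq:Y}. The
terms with $(z,w)=(z',w')$ give exactly the contribution to $(A\odot B)v$ of
the positions outside $\Near$. Hence $Y=(A\odot B)v+Ev$, where
\[
  E_{(z',\rho),(w,\kappa)}
  =\sum_{z,w'}A_{(z,\rho),(w,\kappa)}\,B_{(z',\rho),(w',\kappa)}
   \;-\;1_{\Near}(z',w)\cdot(A\odot B)_{(z',\rho),(w,\kappa)} .
\]
Here the sum ranges over all $z,w'$ such that $(z,w)$ and $(z',w')$ are
distinct members of one group. By Lemma~\ref{lem:ams}, this expression has no
terms unless $(z',w)\in\Near$, so at most $b^2/a$ positions of $E$ have terms.
The total number of terms is at most $cb^2$. Each term is, up to sign, a
product of one entry from each of $A_1(u_{-1}),\dots,A_m(u_{-m})$, at positions
that do not depend on $u$.

For every position of $E$, cut its terms into chunks of $a$ terms, padding the
last chunk with zeros. There are at most $(c+1)b^2/a$ chunks. The sum of a
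chunk is a query of $\IP_m$ at~$u$, with the signs absorbed into the first
factor. For each chunk we keep one instance of size $a$ that saves a
factor~$cs$. A query then obtains $E$, and hence $Ev$, in time
\[
  \Ot\Big(\frac{(c+1)b^2}{a}\cdot\frac{a}{cs}\Big)=\Ot(b^2/s).
\]
Replacing a matrix changes at most $(c+1)b^2$ entries in these instances, each
at cost $\Ot(n/(cs))$. This amounts to $\Ot(nb^2/s)$.\qed

\subsection*{Details for Section~\ref{sec:eff}}

\paragraph{Proof of Lemma~\ref{lem:line}.}
Consider the run of Algorithm~\ref{alg:main} with true signatures. It is
deterministic and has $n^{O(1)}$ iterations. With respect to this run, we
define three kinds of bad events.
\begin{enumerate}
\item Two different row signatures, or two different column signatures, of one
  iteration and direction have the same fingerprint. The difference of the
  fingerprints is a non-zero polynomial of degree at most $k$ in the numbers
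  $r_i(K)$. By the Schwartz--Zippel lemma~\cite{Schwartz}, it vanishes with
  probability at most $k/n^c$.
\item Some value of $f$ is taken on at least two thirds of a sampled cell, but
  is not the guess for that cell. By a Chernoff bound, this has probability at
  most $1/n^c$ for a suitable sample size $\Theta(\log n)$.
\item A sum~\eqref{eq:seg} or~\eqref{eq:block} vanishes although some
  $\sigma(z)$ has a non-zero coefficient in it. The coefficients are
  independent of $\sigma$, so this has probability at most $1/n^c$.
\end{enumerate}
The number of these events is polynomial in $n$, with an exponent that does not
depend on~$c$. For large $c$, none of them occurs with probability at least
$1-1/n$, and we assume this from now on. By induction on the iterations, the
implementation then follows the true run, provided that the three cases are
correct. We check them in turn.

\emph{Case 1.} The column sums cost $\Ot(s^2d\cdot n/S)\le\Ot(dn/s)$. The
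sum~\eqref{eq:seg} is non-zero iff $T$ contains a break. If $z$ is a break,
then $\ell(z)$ or $\ell(z^+)$ is exceptional, so there are at most $2e$ breaks.
Each scanned segment costs $\Ot(dn/s^2)\le\Ot(n/s)$. Cells without breaks have
no exceptional tuples. In the other cells, the scan has given the value of
every run, and rank queries give the lengths. So we can decide which runs are
exceptional, and list their members, in time $\Ot(e)$.

\emph{Case 2.} At most $n/s$ cells are sampled, at cost $\Ot(d)$ each. The
column sums cost $\Ot(d\cdot(n/\beta)\cdot(\beta/s))=\Ot(dn/s)$. The
guesses~\eqref{eq:guess}, the sums of $\sigma(z)\varphi(z)$ and the final
grouping take time $\Ot(n)\le\Ot(dn/s)$.

Call $z$ \emph{wrong} if $f(z)\ne\varphi(z)$. Exactly the blocks with a wrong
element are scanned, so all values of $f$ are found correctly. We claim that at
most $se$ elements are wrong.

Consider first a sampled cell. If some value is taken on two thirds of it, then
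all its wrong elements are exceptional. Otherwise at least a third of the cell
is exceptional. Now consider a cell $K$ with $|K|<s$. Since $\col_j$ is
constant on $D$, the sum $\sum_{\ell(z)\in K}M_\ell(z,w)$ is the same for all
$d$ vertices $w$ with $\ell(w)\in D$. So~\eqref{eq:guess} is the rounded
average of $f$ over $K$. If $K$ has no exceptional tuple, then $f$ is constant
on $K$ and no element of $K$ is wrong. As $s\ge3$, the claim follows.

The scans therefore cost $\Ot(se\cdot\beta\cdot d)\le\Ot(en/s)$, since
$d<n/(\beta s^2)$.

\emph{Case 3.} Here $n\le d\beta s^2$, so the $n$ queries and the grouping cost
$\Ot(n\cdot n/S)\le\Ot(dn/s)$.\qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
By Theorem~\ref{thm:dyn}, $\IP_k$ is $\G$-fast, say with witness $g$. Choose
$g'\in\G$ with $g'(s)\ge g(s^3g(s))$. Then Assumption~\ref{ass:par} holds. In
the event of Lemma~\ref{lem:line}, the output is $\chi_\infty$ by
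Theorem~\ref{thm:correct}. We bound the time in this event, and abort the
algorithm if it exceeds the bound.

\emph{Initialization.} Filling (b), (c) and (e) takes $O(s^2n^k)$ updates of
cost $\Ot(n/S)$. Filling~(d) takes $O(n^k)$ updates of cost $\Ot(n/s)$.

\emph{Steps 1 and 2.} Step~1 makes $k|C|$ queries to (b). Entering and erasing
$D$ takes $O(|D|)$ updates. In each direction, we sort $D$ by lines and call
Algorithm~\ref{alg:line} on every line that meets $D$. By
Lemma~\ref{lem:line}, this costs $\Ot(n/s)$ per member of $D$ and per
exceptional tuple.

\emph{Steps 3 to 5.} We keep all classes in balanced search trees. Refining by
a map that has a default value outside a given list then takes time $\Ot(1)$
per listed element and per renamed element. The lists consist of $C$, the
exceptional tuples, the lines that meet $D$, and the tuples on renamed lines,
respectively. For the last of these, note that before Step~5, the $j$-lines
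through the members of any class of $\chi$ lie in a single class of
$\Lambda_j$.

\emph{Maintaining the data.} Renaming a tuple moves it between two cells in
each direction, which changes $O(1)$ values of the weights $\omega_T$ in total.
Its colour occurs in $O(1)$ entries of each of the $O(s^2)$ instances in (b),
(c) and (e), and in $O(1)$ entries of the instances in (d) altogether. The cost
is $\Ot(s^2n/S+n/s)=\Ot(n/s)$.

By Lemma~\ref{lem:count}, all contributions add up to $\Ot(n^{k+1}/s)$.\qed

\paragraph{Proof of Corollary~\ref{cor:main}.}
By Proposition~\ref{prop:base}, Theorem~\ref{thm:main} applies with
$g'(s)\le2^{(\log s)^c}$ for some constant $c$. Take
$s=\lfloor2^{(\log n)^{1/c}}\rfloor$ and any positive $\gamma<1/c$, which
absorbs the polylogarithmic factors.\qed

\paragraph{Proof of Corollary~\ref{cor:poly}.}
We may assume that $\delta\le1$. Let the preprocessing take time $O(b^c)$, and
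put $b_0=\lceil s^{1/\delta}\rceil$. To implement $\MV_1$, split the matrix and
the vector into positive and negative parts, and split these into binary
digits. This reduces a query to $O(\log^2n)$ products of matrices and vectors
with entries in $\{0,1\}$. Cut these matrices into tiles of size
$b_0\times b_0$, and preprocess each tile.

A query takes time $\Ot(b^2/b_0^{\delta})\le\Ot(b^2/s)$. An update takes time
$\Ot(b^2b_0^c)$, which is $\Ot(nb^2/s)$ as soon as $n\ge b\ge s\,b_0^{c}$. So
$\MV_1$ is $\G$-fast for the polynomial functions, and Theorem~\ref{thm:main}
applies with $s=n^{\Omega(1)}$.\qed

\end{document}
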